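\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[left=1.3in,right=1.3in,bottom=1.3in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\overline{A}}
\newcommand{\ul}{L^2_{\rm uloc}}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}

\begin{document}
\title{Exact convergence rates in multiscale elliptic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\nabla\cdot A(x/\e_1,\dots,x/\e_n)\nabla$ with periodic $A$ and arbitrary scales $\e_1\ge\dots\ge\e_n>0$. For every $\e$ we determine, up to constant factors, the worst-case $L^2$ error of the best approximation by an equation with constant coefficients. This is done in weighted classes ranging from continuous to analytic coefficients, with no regularity in the fastest variable. In particular, if $A$ is analytic and elliptic in a strip of half-width $\rho$, the error is $O(\e_1+\max_i e^{-2\pi\rho\,\e_i/\e_{i+1}})$, and this bound is attained. This identifies the best constant in the exponential rate of Niu, Xu and Zhuge. For $C^s$ coefficients the sharp ratio term is $\max_i(\e_{i+1}/\e_i)^s$. We also obtain the uniform Lipschitz estimate for Dini continuous coefficients without scale separation.
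\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}
A composite with periodic structure on $n\ge2$ length scales is modelled by
\begin{equation}\label{eq.ue}
\cL_\e u_\e:=-\nabla\cdot A_\e\nabla u_\e=f\ \text{ in }\Omega,\qquad u_\e=g\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a bounded $C^{1,1}$ domain and
\[
A_\e(x)=A\Big(\frac{x}{\e_1},\dots,\frac{x}{\e_n}\Big),\qquad \e_1\ge\dots\ge\e_n>0 .
\]
We ask how accurately it can be replaced by a homogeneous medium, that is, by
\begin{equation}\label{eq.u0}
-\nabla\cdot\bA\nabla u_0=f\ \text{ in }\Omega,\qquad u_0=g\ \text{ on }\partial\Omega,
\end{equation}
with a constant elliptic matrix $\bA$. Put $\beta=\min_{i<n}\e_i/\e_{i+1}$.

Reiterated homogenization \cite{BLP78,AB96} gives convergence as $\e_1\to0$ and $\beta\to\infty$. For Lipschitz coefficients, Niu, Shen and Xu \cite{NSX20} obtained the $L^2$ rate $\e_1+\beta^{-1}$; see \cite{SXZ26} for infinitely many scales. Niu, Xu and Zhuge \cite{NXZ25} discovered that an effective matrix depending on the ratios of the scales does much better. For $A$ real analytic in all variables, they proved the rate
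\begin{equation}\label{rate.NXZ}
\e_1+e^{-c\beta}
\end{equation}
for some small $c>0$, and showed that it fails for large $c$. They deduced a uniform Lipschitz estimate under a double-logarithmic separation condition.

The coefficient $A_\e$ is also quasiperiodic, so the work of Kozlov \cite{Koz78}, Shen \cite{Shen15} and Armstrong, Gloria and Kuusi \cite{AGK16} applies when the ratios are fixed and Diophantine. Arbitrary frequencies were treated very recently by Niu, Wang, Xu and Zhuge \cite{NWXZ26}. For $A\in C^s$ in all variables, they bound the exact correctors on the unit ball by $\int_1^\infty\omega_s(r)\,dr/r$, where $\omega_s$ is an explicit modulus built from the frequencies. They also prove the uniform Lipschitz estimate for H\"older coefficients and all $\e$, as conjectured in \cite{NZ23}.

Three questions about \eqref{rate.NXZ} remain. What is the best constant $c$? What replaces the exponential for other degrees of smoothness? And what is the true error at a given $\e$? The last question is the most basic one, since $\beta$ alone does not determine the error. For instance, \eqref{rate.NXZ} says nothing when $\e_1/\e_2=1+\e_1^2$, although we shall see that the error is then $O(\e_1)$. This paper answers the three questions.

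\subsection{Main results}
Let $A(y_1,\dots,y_n)$ be a real $d\times d$ Borel matrix, defined everywhere and $1$-periodic in each $y_i\in\R^d$, with
\begin{equation}\label{as.ell}
\operatorname{Re}(\bar\xi\cdot A\xi)\ge\lambda|\xi|^2,\qquad |A\xi|\le\lambda^{-1}|\xi|\qquad(\xi\in\mathbb C^d)
\end{equation}
for some $\lambda\in(0,1)$. Write $y'=(y_1,\dots,y_{n-1})\in\T^N$, $N=d(n-1)$. A \emph{polynomial of degree at most $m$} is a sum $\sum_{l\in\Z^N,\,|l|_\infty\le m}e^{2\pi i l\cdot y'}c_l(y_n)$ with bounded periodic Borel coefficients. We assume one of the following conditions. None of them asks for any regularity in $y_n$.
\begin{itemize}
\item[(A)] Analyticity of width $\rho>0$: in each of the $N$ scalar coordinates of $y'$, the other variables being real, $A$ extends holomorphically to the strip $|\operatorname{Im}z|<\rho$, and the extension satisfies \eqref{as.ell}.
\item[(H)] Smoothness of order $s>0$: $\sup_{y_n}\|A(\cdot,y_n)\|_{C^s(\T^N)}\le\Lambda$.
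\item[(W)] Weighted approximation: there are polynomials $A_m$ of degree at most $m$ with
\[
A=\sum_{m\ge0}A_m,\qquad \sum_{m\ge0}w(m)\|A_m\|_\infty<\infty .
\]
Here $w(m)=e^{2\pi\rho m}v(m)$ with $\rho\ge0$, and $v\ge1$ is nondecreasing, $v(m+m')\le v(m)v(m')$ and $v(m)^{1/m}\to1$. If $\rho>0$, we also require (A).
\end{itemize}
By Taylor's formula, the hypothesis of \cite{NXZ25} implies (A) for some $\rho>0$, with $\lambda/2$ in place of $\lambda$. The weights $1$, $\log(e+m)$, $(1+m)^s$, $e^{cm^\alpha}$ with $0<\alpha<1$, and $e^{2\pi\rho m}$ describe continuous, Dini, Besov, Gevrey and analytic classes.

The \emph{characters} of $A$ are $d,n,\lambda$, together with $\rho$ under (A), $(s,\Lambda)$ under (H), and $(w,K)$ under (W). Here $K\ge0$ is any integer such that $\sum_{m>K}w(m)\|A_m\|_\infty\le\eta_0$, and $\eta_0=\eta_0(\lambda,\rho)\in(0,1/2)$ is fixed in Section~\ref{sec.prelim}. We abbreviate
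\[
\|(f,g)\|=\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}.
\]

Our first result is the sharp form of \eqref{rate.NXZ}.

\begin{theorem}\label{thm.ratio}
Let $\tau=e^{-2\pi\rho\beta}$ under {\rm(A)}, and $\tau=\beta^{-s}$ under {\rm(H)}. There is a constant elliptic matrix $\bA$, depending only on $A$ and the ratios $\e_i/\e_1$, such that
\[
\|u_\e-u_0\|_{L^2(\Omega)}\le C(\e_1+\tau)\|(f,g)\|,
\]
where $C$ depends only on $\Omega$ and the characters of $A$.
\end{theorem}

To describe the error at a given $\e$, let $h(t)=\min\{|t|,|t|^{-1}\}$, $h(0)=0$, and
\[
X_m(\e)=\Big\{\sum_{i=1}^n\frac{k_i}{\e_i}:\ k\in\Z^n,\ |k_i|\le m\text{ for }i<n\Big\},\qquad
h_m(\e)=\max_{\xi\in X_m(\e)}h(\xi).
\]
The set $X_m\subset\R$ is a finite union of cosets of $\e_n^{-1}\Z$, and $h_m\in(0,1]$ is nondecreasing in $m$. The function $h$ reflects that a large frequency is averaged out, while a small one is almost constant on $\Omega$.

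\begin{theorem}\label{thm.main}
Define
\[
\cR(\e)=\sup_{m\ge0}\frac{h_m(\e)}{w(m)}\ \text{ under {\rm(W)}},\qquad
\cR(\e)=\sum_{m\ge0}e^{-2\pi\rho m}h_m(\e)\ \text{ under {\rm(A)}},
\]
\[
\cR(\e)=\sum_{j\ge0}2^{-js}h_{2^j}(\e)\ \text{ under {\rm(H)}}.
\]
For every $\e$ there is a constant elliptic matrix $\bA$, depending only on $A$ and $\e$, such that
\[
\|u_\e-u_0\|_{L^2(\Omega)}\le C\,\cR(\e)\,\|(f,g)\|,
\]
where $C$ depends only on $\Omega$ and the characters of $A$.
\end{theorem}

The matching lower bounds hold for every $\e$ and every choice of $\bA$.

\begin{theorem}\label{thm.lower}
Let $f=0$ and let $g=x^1$ be the first coordinate, so that $u_0=x^1$ for every $\bA$. Let $\e$ be arbitrary.
\begin{itemize}
\item[\rm(i)] For $m\ge0$ and $0<t\le1/2$ there is a matrix $A=\big(1+t\sin(2\pi\sum_ik_iy_i^1+\vartheta)\big)I$, with $k\in\Z^n$ and $|k_i|\le m$ for $i<n$, such that $\|u_\e-u_0\|_{L^2(\Omega)}\ge c(\Omega)\,t\,h_m(\e)$.
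\item[\rm(ii)] Suppose that $s$ is not an integer and that $\partial\Omega$ contains an open piece of a hyperplane $x^1={\rm const}$, as it always does if $d=1$. There is $A$ satisfying {\rm(H)}, with $\lambda=1/2$ and $\Lambda=\Lambda(d,n,s)$, such that $\|u_\e-u_0\|_{L^2(\Omega)}\ge c(\Omega,s)\sum_j2^{-js}h_{2^j}(\e)$.
\end{itemize}
\end{theorem}

For $t=\eta_0/w(m)$, the matrix in (i) satisfies (W) with $\lambda=1/2$ and $K=0$. Hence, if $\mathcal C$ is the class of all $A$ satisfying (W) with given $w$, $K$ and $\lambda\le1/2$, then
\begin{equation}\label{eq.exact}
\sup_{A\in\mathcal C}\ \inf_{\bA}\ \sup_{\|(f,g)\|\le1}\|u_\e-u_0\|_{L^2(\Omega)}\ \asymp\ \sup_{m\ge0}\frac{h_m(\e)}{w(m)}\qquad\text{for all }\e,
\end{equation}
with constants independent of $\e$. Part (i) also shows that the bound of Theorem~\ref{thm.ratio} is attained, so neither $2\pi\rho$ nor $s$ can be increased (Section~\ref{sec.sharp}).

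For $\e_n\le1$, the rate $\cR(\e)$ under (H) is comparable to the single value $\omega_s(1)$ of the modulus in \cite{NWXZ26}. It can be much smaller than the tail integral of $\omega_s$. If $n=2$, $\e_1\le1$ and $\e_1/\e_2=1+\e_1^2$, the frequencies are $(k_1+k_2)/\e_1+k_2\e_1$, so $h_m\le2(1+m)\e_1$. Theorem~\ref{thm.main} then gives the error $O(\e_1)$ under (A), and under (H) with $s>1$. In the same example, both \eqref{rate.NXZ} and the tail integral are at least of order one.

Since our bounds are linear in the modulus, they also lower the H\"older hypothesis of \cite{NWXZ26} to the Dini condition.

\begin{theorem}\label{thm.lip}
Assume \eqref{as.ell} and $|A(y',y_n)-A(z',y_n)|\le\varpi(|y'-z'|)$, where $\varpi$ is nondecreasing and $\int_0^1\varpi(t)\,dt/t<\infty$. Let $u\in H^1(B_1)$ solve $\cL_\e u=f$ in $B_1$, with $f\in L^p(B_1)$, $p>d$, $p\ge2$. Then
\begin{equation}\label{est.lip}
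\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}\le C\big(\|u\|_{L^2(B_1)}+\|f\|_{L^p(B_1)}\big)\qquad\text{for }\e_n\le r\le1/2 .
\end{equation}
If $A$ has the modulus $\varpi$ in all variables, the same bound holds for $\|\nabla u\|_{L^\infty(B_{1/2})}$. The constant $C$ depends only on $d,n,\lambda,p,\varpi$.
\end{theorem}

Mere continuity does not give bounded gradients, even when there is no oscillation \cite{JMV09}.

\begin{remark}
We point out what is not proved here. We treat scalar equations only; this is used in Lemma~\ref{lem.DGN}. Under (H), the exactness of $\cR(\e)$ at every $\e$ is shown only in the setting of Theorem~\ref{thm.lower}(ii). Under (A) alone, without the summability in (W), our upper and lower bounds at a general $\e$ may differ by a factor $\log\log$ of the reciprocal rate (Remark~\ref{rmk.loglog}). These last two restrictions do not affect \eqref{eq.exact} or the sharpness of Theorem~\ref{thm.ratio}.
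\end{remark}

\subsection{Strategy of the proof}
We use no asymptotic expansion and no induction on the number of scales.

\textbf{Decomposition by degree.} The regularized corrector at any length scale $r$ is given by a Neumann series. We show that it can be approximated by polynomials as well as $A$ can, uniformly in $r$ and $\e$, and with no loss in the weight. For analytic $A$ we shift the phase into the complex domain, and for the endpoint class we adapt Newman's proof of Wiener's lemma \cite{New75}. Regularity in the phase variable was already used in \cite{Koz78,AGK16}.

\textbf{Extrapolated correctors.} The decomposition holds only in local $L^2$ norms at the scale $r$, and a Sobolev embedding on the torus would spoil the sharp rate. Instead, we telescope an extrapolated corrector over dyadic $r$. Each increment contains enough resolvents to map local $L^2$ to $L^\infty$. This is a resolvent counterpart of the heat-flow argument in \cite{AGK16}; for extrapolation of regularized correctors see \cite{GH16}.

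\textbf{Freezing the low frequencies.} The high frequencies of the flux go into a bounded flux corrector, and $\bA$ is the value of the low-frequency part at the origin. This splitting, the Littlewood--Paley decomposition in physical frequency, the function $h$ and the counting in Lemma~\ref{lem.count} all appear in \cite{NWXZ26}. That paper relies on the $W^{1,p}$ estimates of \cite{NZ24}, which we do not need. The $L^2$ rate then follows by duality as in \cite{Sus13}, with the multiplier property of bounded correctors (see \cite{ZP16}).

Section~\ref{sec.prelim} collects the tools. Correctors and flux correctors are built in Sections~\ref{sec.corr} and~\ref{sec.flux}. Section~\ref{sec.rate} proves Theorems~\ref{thm.ratio} and~\ref{thm.main}, Section~\ref{sec.lip} proves Theorem~\ref{thm.lip}, and Section~\ref{sec.ex} contains the lower bounds.

\section{Notations and preliminaries}\label{sec.prelim}
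Constants $C,c>0$ depend only on the characters of $A$, and on $\Omega$ or $p$ where these occur. They never depend on $\e$. Repeated indices are summed.

\textbf{Normalization.} By \eqref{as.ell}, $|(I-\lambda^3A)\xi|^2\le(1-\lambda^4)|\xi|^2$. After multiplying $A$ and $f$ by $\lambda^3$, we may therefore assume in Sections~\ref{sec.prelim}--\ref{sec.lip} that
\[
A=I-J,\qquad |J|\le q:=\sqrt{1-\lambda^4}<1,
\]
where $|\cdot|$ is the operator norm. The same holds for the extensions in (A). Fix $\kappa\in(0,1)$ and $\eta>0$ so small that
\[
\gamma:=\frac{1+2\kappa}{1-\kappa}\qquad\text{satisfies}\qquad\theta:=\gamma(q+2\eta)<1 .
\]
Set $\eta_0=\eta$ if $\rho=0$, and $\eta_0=\frac12(1-e^{-2\pi\rho})\eta$ if $\rho>0$.

\textbf{Uniformly local norms.} For $r>0$ let
\[
\nm Fr=\sup_{z\in\R^d}\Big(r^{-d}\int_{\R^d}e^{-2\kappa|x-z|/r}|F(x)|^2dx\Big)^{1/2}.
\]
This is a translation-invariant norm on $\ul$, comparable to $\sup_z(\fint_{B_r(z)}|F|^2)^{1/2}$. Thus $\nm Ft\le C\nm Fr\le C\|F\|_\infty$ for $t\ge r/2$. Convolution with an $L^1$ kernel is bounded in each of these norms.

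\textbf{Littlewood--Paley projections.} Fix a real radial $\varphi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Let $\Phi_t$ be the Fourier multiplier $\varphi(t\xi)$, and $P_t=\Phi_t-\Phi_{2t}$. The symbol of $P_t$ is supported in the shell
\[
\Sigma_t=\{1/(2t)\le|\xi|\le2/t\}.
\]
Sums over $t$ or $r$ run over $2^\Z$. We have $\nm{P_tF}r\le C\nm Fr$. Let $\mathfrak m(D)$ be a multiplier that is homogeneous of degree $l$ and smooth away from $0$. On the range of $P_t$ it is $t^{-l}$ times a convolution with a Schwartz kernel at scale $t$. Hence, for all $r$ and $t$,
\begin{equation}\label{est.LP}
\nm{\mathfrak m(D)P_tF}r\le Ct^{-l}\nm{P_tF}r,\qquad
\|\mathfrak m(D)P_tF\|_\infty\le Ct^{-l}\nm{P_tF}t .
\end{equation}

\textbf{Resolvents.} Put $\Gamma_r=-\nabla(r^{-2}-\Delta)^{-1}\nabla\cdot$ and $S_r=(1+r^2\cL_\e)^{-1}$.

\begin{lemma}\label{lem.energy}
We have $\nm{\Gamma_rF}r\le\gamma\nm Fr$. For $F_0,F_1\in\ul$, the equation $u+r^2\cL_\e u=F_0+r\nabla\cdot F_1$ has a unique solution with $u,\nabla u\in\ul$, and
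\[
\nm ur+r\nm{\nabla u}r\le C\big(\nm{F_0}r+\nm{F_1}r\big).
\]
\end{lemma}
\begin{proof}
By scaling, let $r=1$. Put $\varrho=e^{-\kappa|x-z|}$ and $Y^2=\|\varrho u\|_{L^2}^2+\|\varrho\nabla u\|_{L^2}^2$. Testing $u-\Delta u=F_0+\nabla\cdot F_1$ with $\varrho^2\bar u$ gives
\[
Y^2\le\|\varrho F_0\|_{L^2}Y+(1+2\kappa)\|\varrho F_1\|_{L^2}Y+\kappa Y^2 .
\]
So $Y\le\gamma(\|\varrho F_0\|_{L^2}+\|\varrho F_1\|_{L^2})$, which proves the first claim. The equation for $\cL_\e$ reads $u-\Delta u=F_0+\nabla\cdot(F_1-J_\e\nabla u)$. It is solved by contraction, since $\gamma q<1$.
\end{proof}

The estimate holds for each center $z$ separately, so $S_r$ can be computed by truncating the data. Fix $M=\lfloor d/2\rfloor+2$.

\begin{lemma}\label{lem.DGN}
If $\mathcal S$ is a product of $M-1$ factors, each equal to $S_r$ or $S_{2r}$, then $\|\mathcal SF\|_\infty\le C\nm Fr$. Moreover, there is $\alpha\in(0,1)$ such that $u=S_rF$ and $u=S_{2r}F$ satisfy
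\[
\|u\|_\infty\le C\|F\|_\infty,\qquad t\nm{\nabla u}t\le C(t/r)^\alpha\|F\|_\infty\quad(0<t\le r).
\]
\end{lemma}
\begin{proof}
Let $r=1$. For real bounded measurable elliptic coefficients, the kernel of $e^{-T\cL_\e}$ is bounded by $CT^{-d/2}e^{-c|x-y|^2/T}$ \cite{Aro68}. We have $S_1=\int_0^\infty e^{-T}e^{-T\cL_\e}dT$ and $S_2=\frac14\int_0^\infty e^{-T/4}e^{-T\cL_\e}dT$, which gives the bound for $\|u\|_\infty$. The kernel of $\mathcal S$ is at most
\[
C\int_0^\infty T^{M-2-d/2}e^{-T/4-c|x-y|^2/T}dT\le Ce^{-c|x-y|},
\]
because $M-1>d/2$. Finally, $u$ and $\cL_\e u$ are bounded by $C\|F\|_\infty$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives $\operatorname{osc}_{B_{2t}(z)}u\le Ct^\alpha\|F\|_\infty$, and the Caccioppoli inequality gives the last claim.
\end{proof}

\section{Multiscale correctors}\label{sec.corr}

\subsection{Regularized correctors}
Fix a unit vector $e\in\R^d$. For $r>0$ define
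\[
\chi_r=r^2S_r\nabla\cdot(A_\e e),\qquad V_r=J_\e(e+\nabla\chi_r),\qquad G_r=A_\e(e+\nabla\chi_r).
\]
Lemma~\ref{lem.energy} gives $\nm{\chi_r}r+r\nm{\nabla\chi_r}r\le Cr$. The equation for $\chi_r$ can be written as $(r^{-2}-\Delta)\chi_r=-\nabla\cdot V_r$. Therefore
\begin{equation}\label{eq.chi}
\chi_r=r^2\nabla\cdot G_r,\qquad\nabla\chi_r=\Gamma_rV_r,\qquad G_r=e+(\Gamma_r-I)V_r,
\end{equation}
and
\begin{equation}\label{eq.Neumann}
V_r=\sum_{p\ge1}(J_\e\Gamma_r)^{p-1}J_\e e .
\end{equation}

\subsection{Decomposition by degree}
The regularity of $A$ enters only through the next result.

\begin{proposition}\label{prop.degree}
There are numbers $a_m\ge0$, independent of $\e,r,e$, such that
\[
V_r=\sum_{m\ge0}V_{r,m},\qquad\nm{V_{r,m}}r\le a_m,\qquad\operatorname{supp}\widehat{V_{r,m}}\subset X_m^d .
\]
They satisfy $\sum_mw(m)a_m\le C$ under {\rm(W)}, $a_m\le Ce^{-2\pi\rho m}$ under {\rm(A)}, and $\sum_{m>R}a_m\le C(1+R)^{-s}$ for all $R\ge0$ under {\rm(H)}. In each case $\sum_ma_m\le C$.
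\end{proposition}
\begin{proof}
For $l=(l_1,\dots,l_{n-1})\in\Z^N$, say that $F\in\ul$ has \emph{type} $l$ if
\[
F(x+\e_nz)=\exp\Big(2\pi i\,\e_nz\cdot\sum_{i<n}l_i/\e_i\Big)F(x)\qquad(z\in\Z^d).
\]
Then $\widehat F$ is supported in $\sum_{i<n}l_i/\e_i+\e_n^{-1}\Z^d\subset X^d_{|l|_\infty}$. Types add under multiplication, and $\Gamma_r$ preserves them since it commutes with translations. Below, all matrices in \eqref{eq.Neumann} are evaluated at $y_i=x/\e_i$.

\textbf{Step 1:} (W) with $\rho=0$, and (H). Under (H), Jackson's theorem in $y'$ gives $A=\sum A_m$ with $\sum_{m>R}\|A_m\|_\infty\le C(1+R)^{-s}$. In that case we use this decomposition, with $w=1$ and $K$ large enough.

Put $J_K=I-\sum_{m\le K}A_m$ and $J_m=-A_m$ for $m>K$. The numbers $\nu_m=\gamma\|J_m\|_\infty$ satisfy
\[
\nu_K\le\gamma(q+\eta),\qquad\sum_{m>K}w(m)\nu_m\le\gamma\eta .
\]
Insert $J=\sum_{m\ge K}J_m$ into \eqref{eq.Neumann}. The word $J_{m_1}\Gamma_r\cdots\Gamma_rJ_{m_p}e$ has norm at most $C\nu_{m_1}\cdots\nu_{m_p}$, and its Fourier support lies in $X^d_{m_1+\dots+m_p}$. Let $V_{r,m}$ be the sum of the words with $m_1+\dots+m_p=m$, and let $a_m$ be the sum of their bounds. Since $w(m_1+\dots+m_p)\le w(pK)\prod_{m_i>K}w(m_i)$,
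\[
\sum_mw(m)a_m\le C\sum_pw(pK)\theta^p\le C .
\]
If $m_1+\dots+m_p>R$, then some $m_i$ exceeds $R/p$. So under (H),
\[
\sum_{m>R}a_m\le C\sum_pp\,\theta^{p-1}\sum_{m>R/p}\nu_m\le C\sum_pp^{1+s}\theta^{p-1}(1+R)^{-s}.
\]

\textbf{Step 2:} $\rho>0$, one coordinate at a time. For $\vartheta\in\T^N$, let $V(\vartheta)$ be the series \eqref{eq.Neumann} with $J(y'+\vartheta,y_n)$ in place of $J$. It is continuous in $\vartheta$, and $V(0)=V_r$. Let $\mathbf e_a$ be the $a$-th coordinate vector of $\R^N$, and define
\[
(\pi^a_jV)(\vartheta)=\int_0^1V(\vartheta+z\mathbf e_a)e^{-2\pi ijz}dz,\qquad\|V\|_*=\sup_\vartheta\nm{V(\vartheta)}r .
\]
The $\pi_j^a$ are commuting contractions for $\|\cdot\|_*$. We claim that $\|\pi^a_{\pm j}V\|_*\le b_j$ for $j\ge0$, where the $b_j$ are independent of $\e,r,e$, and
\begin{equation}\label{est.bj}
b_j=Ce^{-2\pi\rho j}\ \text{ under (A)},\qquad\sum_jw(j)b_j\le C\ \text{ under (W)}.
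\end{equation}

Under (A), the map $z\mapsto V(\vartheta+z\mathbf e_a)$ is holomorphic and bounded by $C$ in the strip, since $|J|\le q$ there. Shifting the contour proves the claim.

Under (W), write $J(y'+z\mathbf e_a,y_n)=\sum_j\widehat J_j(y)e^{2\pi ijz}$. For $j\ne0$ we have $\|\widehat J_j\|_\infty\le\sum_{m\ge|j|}\|A_m\|_\infty$. Hence
\[
\sum_{|j|>K}w(|j|)\|\widehat J_j\|_\infty\le\frac{2}{1-e^{-2\pi\rho}}\sum_{m>K}w(m)\|A_m\|_\infty\le\eta .
\]
Thus $J'(z)=\sum_{|j|\le K}\widehat J_je^{2\pi ijz}$ is bounded by $q+\eta$ in the strip. Expand the $p$-th term of \eqref{eq.Neumann} into words whose letters are $J'(z)$ or $\widehat J_je^{2\pi ijz}$ with $|j|>K$. Consider a word with $k$ letters of the second kind, of indices $j_1,\dots,j_k$. It is a trigonometric polynomial in $z$ whose frequencies lie within $pK$ of $j_1+\dots+j_k$. In the strip its norm is at most
\[
\Theta=C\gamma^p(q+\eta)^{p-k}\prod_{l=1}^ke^{2\pi\rho|j_l|}\|\widehat J_{j_l}\|_\infty,
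\]
so its $j$-th coefficient is at most $\Theta e^{-2\pi\rho|j|}$. Multiplying these bounds by $w(|j|)$ and summing over the at most $2pK+1$ frequencies, we get at most $(2pK+1)v(pK)\,\Theta\prod_lv(|j_l|)$. The sum over all words is at most $C\sum_p(2pK+1)v(pK)\theta^p\le C$. This proves \eqref{est.bj}.

\textbf{Step 3:} $\rho>0$, all coordinates. Let $\Pi_m=\prod_a\sum_{|j|\le m}\pi^a_j$. For $z\in\Z^d$, translating $x$ by $\e_nz$ has the same effect on $V$ as translating $\vartheta$ by $(\e_nz/\e_i)_{i<n}$. So the $l$-th Fourier coefficient of $V$ in $\vartheta$ has type $l$, and $(\Pi_mV)(0)$ has Fourier support in $X_m^d$.

By inclusion--exclusion, $V-\Pi_mV$ is a signed sum, over nonempty $\mathcal I\subset\{1,\dots,N\}$, of the terms $\big(\prod_{a\in\mathcal I}\sum_{|j_a|>m}\pi^a_{j_a}\big)V$. Each product $\prod_{a\in\mathcal I}\pi^a_{j_a}V$ has norm at most $b_j$, where $j=\max|j_a|$. At most $C(j-m)^{N-1}$ tuples have a given maximum $j$. Therefore
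\[
\|V-\Pi_mV\|_*\le d_m:=C\sum_{j>m}(j-m)^{N-1}b_j .
\]
Take $V_{r,m}=(\Pi_mV-\Pi_{m-1}V)(0)$ with $\Pi_{-1}=0$, and put $a_0=C$, $a_m=d_{m-1}+d_m$. The bound under (A) is immediate. The bound under (W) follows from \eqref{est.bj} and the inequality $w(m+1)\le e^{-2\pi\rho(j-m-1)}w(j)$ for $j>m$.
\end{proof}

The transposed matrix $A^T$ satisfies the same assumptions, with the same numbers $a_m$. We define
\begin{equation}\label{def.delta}
\delta(\e)=\sum_{m\ge0}a_mh_m(\e)\le C,\qquad
\omega_t=\sum_{m:\ X_m^d\cap\Sigma_t\ne\emptyset}a_m .
\end{equation}
If $X_m^d$ meets $\Sigma_t$, then $h(t)\le2\sqrt d\,h_m$. The sum of $h(t)$ over all dyadic $t$ satisfying this inequality is at most $Ch_m$. Hence
\begin{equation}\label{est.omega}
\sum_th(t)\,\omega_t\le C\delta(\e).
\end{equation}
By Proposition~\ref{prop.degree} and \eqref{eq.chi}, for all $r$ and $t$,
\begin{equation}\label{est.shell}
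\nm{P_t\nabla\chi_r}r+\nm{P_tG_r}r\le C\omega_t .
\end{equation}

\subsection{Uniform estimates}
Set $\mu_r=\sum_t\omega_t\min\{t^2/r,\ r^2/t\}$. Since $\sum_{r\le1}\min\{t^2/r,r^2/t\}\le Ch(t)$, we obtain from \eqref{est.omega} that
\begin{equation}\label{est.mu}
r\omega_r\le\mu_r,\qquad\sum_{r\le1}\mu_r\le C\delta(\e).
\end{equation}

\begin{lemma}\label{lem.Schi}
If $S=S_r$ or $S=S_{2r}$, then $\nm{S\chi_r}r+r\nm{\nabla S\chi_r}r\le C\mu_r$.
\end{lemma}
\begin{proof}
We have $\nm{\chi_r-\Phi_t\chi_r}r\le Ct$. Also $\nm{\Phi_t\chi_r}r\le Cr^2/t$, because $\chi_r=r^2\nabla\cdot G_r$. So $\chi_r=\sum_tP_t\chi_r$ in $\ul$.

For $t>r$, \eqref{est.LP} and \eqref{est.shell} give $\nm{P_t\chi_r}r=r^2\nm{\nabla\cdot P_tG_r}r\le C\omega_tr^2/t$. For $t\le r$, write $P_t\chi_r=r\nabla\cdot F_1$ with $F_1=r^{-1}\Delta^{-1}P_t\nabla\chi_r$. Then $\nm{F_1}r\le C\omega_tt^2/r$. Apply Lemma~\ref{lem.energy} to each piece and sum.
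\end{proof}

The extrapolated corrector is
\[
\phi^r=\sum_{i=0}^MS_r^i\chi_r .
\]
Since $\cL_\e S_r=r^{-2}(I-S_r)$, the sum telescopes when $\cL_\e$ is applied, and
\begin{equation}\label{eq.phi}
\nabla\cdot A_\e(e+\nabla\phi^r)=r^{-2}S_r^M\chi_r .
\end{equation}

\begin{proposition}\label{prop.phi}
For $0<t\le r$, the increment $\psi_r=\phi^{2r}-\phi^r$ satisfies
\[
\|\psi_r\|_\infty\le C\mu_r,\qquad t\nm{\nabla\psi_r}t\le C(t/r)^\alpha\mu_r .
\]
Moreover, $r\nm{\nabla(\phi^r-\chi_r)}r\le C\mu_r$ and $\|\phi^1\|_\infty+\|S_1^M\chi_1\|_\infty\le C\delta(\e)$.
\end{proposition}
\begin{proof}
The resolvents commute, and $4S_{2r}-S_r=3S_rS_{2r}$. By induction on $M$,
\[
\sum_{i=1}^{M+1}\big(4S_{2r}^i-S_r^i\big)=3\sum_{i=0}^MS_r^{i+1}S_{2r}^{M+1-i}.
\]
Applying this to $r^2\nabla\cdot(A_\e e)$ gives
\[
\psi_r=3\sum_{i=0}^MS_r^iS_{2r}^{M+1-i}\chi_r .
\]
Each term contains $M+1$ resolvents. We use Lemma~\ref{lem.Schi} for the first, the first part of Lemma~\ref{lem.DGN} for the next $M-1$, and its second part for the last. This gives the bounds for $\psi_r$. In the same way, $\|S_1^M\chi_1\|_\infty\le C\mu_1$.

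The bound for $\phi^r-\chi_r$ follows from Lemmas~\ref{lem.Schi} and~\ref{lem.energy}. Finally, $\nm{\phi^r}1\le C\nm{\phi^r}r\le Cr$ for $r\le1$. So $\phi^1=\sum_{r<1}\psi_r$, and \eqref{est.mu} applies.
\end{proof}

\section{Multiscale flux correctors}\label{sec.flux}

\subsection{The flux identity}
We look for a constant matrix $\bA$, functions $\phi_j\in H^1_{\rm loc}$, antisymmetric matrices $\sigma_j$ and vector fields $E_j$ such that
\begin{equation}\label{eq.flux}
A_\e(e_j+\nabla\phi_j)=\bA e_j+\nabla\cdot\sigma_j+E_j,\qquad j=1,\dots,d,
\end{equation}
where $(\nabla\cdot\sigma_j)_l=\partial_i\sigma_{j,il}$. The identity is used through the following lemma.

\begin{lemma}\label{lem.test}
Suppose that \eqref{eq.flux} holds in a bounded open set $D$, with $|\bA|\le C$ and $|\phi|+|\sigma|+|E|\le\delta\le C$ in $D$. If $z\in H_0^1(D;\R^d)$, then $\phi\cdot z\in H^1_0(D)$, and for every $\psi\in H^1(D)$,
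\begin{equation}\label{est.test}
\Big|\int_D\big[A_\e\big(z+\nabla(\phi\cdot z)\big)-\bA z\big]\cdot\nabla\psi\Big|\le C\delta\int_D(|z|+|\nabla z|)|\nabla\psi| .
\end{equation}
\end{lemma}
\begin{proof}
Let first $z\in C_c^\infty$. The bracket equals $z_j\nabla\cdot\sigma_j+z_jE_j+\phi_jA_\e\nabla z_j$. By antisymmetry, $\int z_j(\nabla\cdot\sigma_j)\cdot\nabla\psi=-\int\sigma_{j,il}\,\partial_iz_j\,\partial_l\psi$, which gives \eqref{est.test}. The choice $\psi=\phi\cdot z$ yields $\|\nabla(\phi\cdot z)\|_{L^2}\le C\|z\|_{H^1}$. The general case follows by density.
\end{proof}

\subsection{Effective coefficient matrix}

\begin{theorem}\label{thm.flux}
For every $\e$ there is a real constant matrix $\bA$, with $|\bA|\le C$ and $\xi\cdot\bA\xi\ge c|\xi|^2$ for $\xi\in\R^d$, such that \eqref{eq.flux} holds in $\R^d$ with
\[
\|\phi\|_\infty+\|\sigma\|_\infty\le C\delta(\e),\qquad|E(x)|\le C\delta(\e)(1+|x|).
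\]
If $X_{m_*}\cap(-1,1)=\{0\}$ for some $m_*$, then also $\|E\|_\infty\le C\delta(\e)+C\sum_{m>m_*}a_m$.
\end{theorem}
\begin{proof}
Write $\delta=\delta(\e)$, and let $\delta_0>0$ be a small constant, chosen in Step 3. If $\delta>\delta_0$, take $\bA=I$ and $\phi=\sigma=0$. Otherwise, for $e=e_j$, put $\phi_j=\phi^1$ and $Q=A_\e(e+\nabla\phi^1)$.

\textbf{Step 1:} High frequencies. For dyadic $t\le1$,
\[
Q=G_t+A_\e\nabla(\phi^t-\chi_t)+\sum_{t\le r<1}A_\e\nabla\psi_r .
\]
By \eqref{est.shell} and Proposition~\ref{prop.phi},
\[
t\nm{P_tQ}t\le C\Big(t\omega_t+\mu_t+\sum_{t\le r<1}(t/r)^\alpha\mu_r\Big).
\]
By \eqref{est.mu}, the sum of the right side over $t\le1$ is at most $C\delta$. Hence, by \eqref{est.LP},
\[
\sigma_{j,il}=\sum_{t\le1}\Delta^{-1}P_t(\partial_iQ_l-\partial_lQ_i)
\]
is antisymmetric and bounded by $C\delta$. Since $\sum_{t\le1}P_t=I-\Phi_2$, taking the divergence gives
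\[
Q=\Phi_2G_1+\nabla\cdot\sigma_j+\Phi_2\big(A_\e\nabla(\phi^1-\chi_1)\big)+\sum_{t\le1}\nabla\Delta^{-1}P_t(\nabla\cdot Q).
\]
The third term is bounded by $C\mu_1\le C\delta$. By \eqref{eq.phi}, the fourth is bounded by $C\sum_{t\le1}t\|S_1^M\chi_1\|_\infty\le C\delta$.

\textbf{Step 2:} Low frequencies. Define
\[
\bA e_j=(\Phi_2G_1)(0).
\]
Then $|\bA|\le C$. Since $\|\nabla\Phi_tG_1\|_\infty\le C/t$ for $t\ge1$, we get from \eqref{est.LP}, \eqref{est.shell} and \eqref{est.omega} that
\[
\|\nabla\Phi_2G_1\|_\infty\le\sum_{t\ge2}\|\nabla P_tG_1\|_\infty\le C\sum_{t\ge2}\omega_t/t\le C\delta .
\]
This proves \eqref{eq.flux} with the first bound for $E$.

Now suppose that $X_{m_*}\cap(-1,1)=\{0\}$. For $m\le m_*$, the bounded function $\Phi_2V_{1,m}$ has Fourier support in $\{0\}$, so it is constant. By \eqref{eq.chi}, the oscillation of $\Phi_2G_1$ over $\R^d$ is then at most $C\sum_{m>m_*}a_m$.

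\textbf{Step 3:} Ellipticity. Fix $0\le\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. For a unit vector $\xi$, apply Lemma~\ref{lem.test} with $z=\zeta\xi$ and $\psi=\xi\cdot(x+\phi)$. We have $\|\nabla\psi\|_{L^2(B_1)}\le C$ and $\int\zeta\nabla\psi=\xi+O(\delta)$. So, by Jensen's inequality,
\[
\xi\cdot\bA\xi\ge\int\zeta A_\e\nabla\psi\cdot\nabla\psi-C\delta\ge(1-q)\Big|\int\zeta\nabla\psi\Big|^2-C\delta\ge\frac{1-q}2,
\]
provided $\delta_0$ is small.
\end{proof}

\section{Optimal convergence rates}\label{sec.rate}

\subsection{Arbitrary scales}

\begin{lemma}\label{lem.rate}
Suppose that $A_\e$ and $A_\e^T$ each satisfy an identity \eqref{eq.flux} in $\Omega$, with constant matrices as in Theorem~\ref{thm.flux} and with $|\phi|+|\sigma|+|E|\le\delta$ in $\Omega$, where $\delta>0$. Let $u_0$ solve \eqref{eq.u0} with the matrix belonging to $A_\e$. Then $\|u_\e-u_0\|_{L^2(\Omega)}\le C\delta\|(f,g)\|$.
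\end{lemma}
\begin{proof}
By the energy estimate we may assume $\delta\le1$. Let $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$. We use the standard estimates
\[
\|u_0\|_{H^2(\Omega)}\le C\|(f,g)\|,\qquad\|F\|_{L^2(\Omega_t)}\le Ct^{1/2}\|F\|_{H^1(\Omega)} .
\]
For $t\in\{\delta,2\delta\}$, take a cutoff $0\le\zeta\le1$ that vanishes in $\Omega_t$, equals $1$ outside $\Omega_{2t}$, and satisfies $|\nabla\zeta|\le C/t$. Put $z=\zeta\nabla u_0$ and $W=u_\e-u_0-\phi\cdot z\in H_0^1(\Omega)$. For $\psi\in H^1_0(\Omega)$,
\[
\int A_\e\nabla W\cdot\nabla\psi=\int(1-\zeta)(\bA-A_\e)\nabla u_0\cdot\nabla\psi-\int\big[A_\e(z+\nabla(\phi\cdot z))-\bA z\big]\cdot\nabla\psi .
\]
Lemma~\ref{lem.test} therefore gives
\begin{equation}\label{est.W}
\Big|\int A_\e\nabla W\cdot\nabla\psi\Big|\le C\|(f,g)\|\Big(\delta\|\nabla\psi\|_{L^2(\Omega)}+\delta^{1/2}\|\nabla\psi\|_{L^2(\Omega_{2t})}\Big).
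\end{equation}
Take $t=2\delta$ and $\psi=W$. Since $W=u_\e-u_0$ in $\Omega_{2\delta}$, we obtain
\[
\|\nabla u_\e\|_{L^2(\Omega_{2\delta})}\le C\delta^{1/2}\|(f,g)\| .
\]

Let $F\in L^2(\Omega)$, and let $v_\e\in H_0^1(\Omega)$ solve $-\nabla\cdot A_\e^T\nabla v_\e=F$. The last estimate, applied to $A_\e^T$, gives $\|\nabla v_\e\|_{L^2(\Omega_{2\delta})}\le C\delta^{1/2}\|F\|_{L^2}$. Now use \eqref{est.W} with $t=\delta$ and $\psi=v_\e$ to get $|\int WF|\le C\delta\|(f,g)\|\,\|F\|_{L^2}$. Since $|\phi\cdot z|\le\delta|\nabla u_0|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorem~\ref{thm.flux} for $A$ and $A^T$, and Lemma~\ref{lem.rate}, it suffices to check that $\sum_ma_mh_m\le C\cR(\e)$. Under (W) and (A) this is immediate from Proposition~\ref{prop.degree}. Under (H), the terms with $m\le1$ contribute at most $Ch_1$. Those with $2^{j-1}<m\le2^j$ contribute at most $C2^{-js}h_{2^j}$.
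\end{proof}

\subsection{Rates in terms of the ratios}

\begin{proof}[Proof of Theorem~\ref{thm.ratio}]
If $\beta<2$, take $\bA=I$ and use the energy estimate. Otherwise let $m_*=\lfloor\beta\rfloor-2$. Proposition~\ref{prop.degree} gives $\sum_{m>m_*}a_m\le C\tau$. We claim that
\begin{equation}\label{est.gap}
|\xi|\ge1/\e_1\qquad\text{for all }\xi\in X_{m_*}(\e)\setminus\{0\}.
\end{equation}
Write $\xi=\sum k_i/\e_i$, and let $j$ be the last index with $k_j\ne0$. The case $j=1$ is clear. If $j\ge2$, then
\[
|\xi|\ge\frac1{\e_j}\Big(1-m_*\sum_{l\ge1}\beta^{-l}\Big)\ge\frac1{\e_j(\beta-1)}\ge\frac1{\e_1}.
\]

Consider the scales $\tilde\e=(\tau/\e_1)\e$, which depend only on the ratios. Since $\tilde\e_1=\tau\le1$, \eqref{est.gap} gives $h_{m_*}(\tilde\e)\le\tau$ and $X_{m_*}(\tilde\e)\cap(-1,1)=\{0\}$. In particular $\delta(\tilde\e)\le C\tau$. Theorem~\ref{thm.flux} provides $\bA$ and an identity \eqref{eq.flux} for $A_{\tilde\e}$, in which $\tilde\phi,\tilde\sigma,\tilde E$ are bounded by $C\tau$ on all of $\R^d$. Put
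\[
(\phi,\sigma)(x)=\frac{\e_1}\tau(\tilde\phi,\tilde\sigma)\Big(\frac{\tau x}{\e_1}\Big),\qquad E(x)=\tilde E\Big(\frac{\tau x}{\e_1}\Big).
\]
These satisfy \eqref{eq.flux} for $A_\e$ with the same $\bA$, and $|\phi|+|\sigma|\le C\e_1$, $|E|\le C\tau$. The same construction applies to $A^T$, and Lemma~\ref{lem.rate} completes the proof.
\end{proof}

\section{Uniform Lipschitz estimates}\label{sec.lip}
We follow the scheme of \cite{AS16,Shen17}, in the form used in \cite{NWXZ26}, where the constant matrix changes with the scale.

The Dini condition implies (W) with $w(m)=\log(e+m)$ and $\rho=0$. Indeed, let $m_i=2^{2^i}$. Jackson's theorem gives polynomials $T_i$ of degree at most $m_i$ with $\|A-T_i\|_\infty\le C\varpi(1/m_i)$. Then, for $i\ge2$,
\[
w(m_i)\|T_i-T_{i-1}\|_\infty\le C2^i\varpi(1/m_{i-1})\le C\int_{1/m_{i-1}}^{1/m_{i-2}}\frac{\varpi(t)}t\,dt,
\]
which is summable. So Proposition~\ref{prop.degree} gives $\sum_ma_m\log(e+m)\le C$.

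The next lemma is a form of the counting lemma in \cite{NWXZ26}. We include the short proof.

\begin{lemma}\label{lem.count}
The set $X_m(\e)\cap(0,1/\e_n]$ meets at most $C_n\log(e+m)$ intervals $[2^j,2^{j+1})$.
\end{lemma}
\begin{proof}
Each element has the form $\sum k_i/\e_i$ with $|k|_\infty\le k_*:=nm+1$. Let $L=(n+1)!\,k_*^n$. Let $\xi_1$ be the largest element, and let $\xi_{i+1}$ be the largest element smaller than $\xi_i/L$, as long as there is one.

Suppose that we reach $\xi_{n+1}$. The corresponding $n+1$ vectors in $\Z^n$ are linearly dependent. By Cramer's rule, $\sum c_i\xi_i=0$ for some integers $|c_i|\le n!\,k_*^n$, not all zero. For the first $i$ with $c_i\ne0$ we get $\xi_i\le n\cdot n!\,k_*^n\,\xi_i/L<\xi_i$, a contradiction. So the set is covered by at most $n$ intervals $[\xi_i/L,\xi_i]$.
\end{proof}

Let $\delta_R=\delta(\e/R)$, and note that $X_m(\e/R)=RX_m(\e)$. For $R\ge\e_n$, frequencies with $|\xi|>1/\e_n$ satisfy $h(R\xi)\le\e_n/R$. For each dyadic interval, the supremum of $h(R\xi)$ over that interval has a bounded sum over dyadic $R$. Hence Lemma~\ref{lem.count} yields
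\begin{equation}\label{est.Dini}
\sum_{R\in2^\Z,\ R\ge\e_n}\delta_R\le C\sum_ma_m\log(e+m)\le C .
\end{equation}

Write $\|u\|_{\underline L^2(B)}=(\fint_B|u|^2)^{1/2}$.

\begin{lemma}\label{lem.approx}
Let $\cL_\e u=f$ in $B_R$. There is a solution $\bar u$ in $B_{R/2}$ of a homogeneous equation with constant coefficients, elliptic uniformly in $\e$ and $R$, such that
\[
\|u-\bar u\|_{\underline L^2(B_{R/2})}\le C\delta_R\inf_{b\in\R}\|u-b\|_{\underline L^2(B_R)}+CR^2\|f\|_{\underline L^2(B_R)} .
\]
\end{lemma}
\begin{proof}
By scaling, let $R=1$. Take $\bA$ and $\phi$ from Theorem~\ref{thm.flux} applied to $A^T$, and put $\overline\cL=-\nabla\cdot\bA\nabla$. By Plancherel's theorem, $\|\zeta\|_{H^2}\le C\|\overline\cL\zeta\|_{L^2}$ for $\zeta\in H_0^2(B_{1/2})$. So $\overline\cL H^2_0(B_{1/2})$ is closed in $L^2(B_{1/2})$. Its orthogonal complement consists of the $\overline\cL$-harmonic functions.

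Write $u=\bar u+\overline\cL\zeta$ accordingly. Then $\|\overline\cL\zeta\|_{L^2}^2=\int\bA\nabla\zeta\cdot\nabla u$. By Lemma~\ref{lem.test} with $z=\nabla\zeta$, this differs from
\[
\int A_\e^T\nabla(\zeta+\phi\cdot\nabla\zeta)\cdot\nabla u=\int f\,(\zeta+\phi\cdot\nabla\zeta)
\]
by at most $C\delta_1\|\zeta\|_{H^2}\|\nabla u\|_{L^2(B_{1/2})}$. Divide by $\|\overline\cL\zeta\|_{L^2}$ and use the Caccioppoli inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lip}]
Let $\ell_R$ be the best affine approximation of $u$ in $L^2(B_R)$, and put $H(R)=R^{-1}\|u-\ell_R\|_{\underline L^2(B_R)}$. Lemma~\ref{lem.approx} and the interior $C^2$ estimate for $\bar u$ give, for $0<\vartheta\le1/4$ and $R\le1$,
\[
H(\vartheta R)\le C\vartheta H(R)+C_\vartheta\Big\{\delta_R\big(H(R)+|\nabla\ell_R|\big)+R^{1-d/p}\|f\|_{L^p(B_1)}\Big\}.
\]
Fix a dyadic $\vartheta$ with $C\vartheta\le1/2$. There is $C_1\ge1$ such that $|\nabla\ell_{\vartheta R}|\le|\nabla\ell_R|+C_1H(R)$. Thus $Z(R)=|\nabla\ell_R|+2C_1H(R)$ satisfies
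\[
Z(\vartheta R)\le(1+C\delta_R)Z(R)+CR^{1-d/p}\|f\|_{L^p(B_1)} .
\]
By \eqref{est.Dini}, iteration gives $Z(\vartheta^i)\le C(\|u\|_{L^2(B_1)}+\|f\|_{L^p(B_1)})$ whenever $\e_n\le\vartheta^i\le1$. The Caccioppoli inequality now gives \eqref{est.lip}.

If $A$ is Dini continuous in all variables, regard it as a function of $n+1$ variables that does not depend on the last one. The scale $\e_{n+1}$ is then arbitrarily small, so \eqref{est.lip} holds for all $0<r\le1/2$. The hypotheses are invariant under translations and dilations. We apply the estimate in $B_{1/2}(x)$ for each $x\in B_{1/2}$ and let $r\to0$.
\end{proof}

\section{Counterexamples}\label{sec.ex}
In this section $A=aI$, $f=0$ and $g=x^1$. The function $U=u_\e-x^1\in H_0^1(\Omega)$ is the error for every $\bA$. If $\zeta\in H^1_0(\Omega)$ and $\nabla\cdot(a_\e\nabla\zeta)\in L^2(\Omega)$, then
\begin{equation}\label{est.dual}
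\Big|\int_\Omega a_\e\,\partial_1\zeta\Big|=\Big|\int_\Omega a_\e\nabla U\cdot\nabla\zeta\Big|\le\|U\|_{L^2(\Omega)}\|\nabla\cdot(a_\e\nabla\zeta)\|_{L^2(\Omega)} .
\end{equation}

\subsection{One resonant mode}

\begin{proof}[Proof of Theorem~\ref{thm.lower}{\rm(i)}]
Choose $k$ so that $\xi=\sum k_i/\e_i\in X_m$ satisfies $h(\xi)=h_m$. Then $a_\e=1+t\sin(2\pi\xi x^1+\vartheta)$. Fix $0\le\zeta_0\in C_c^\infty(\Omega)$ with $\int\zeta_0=1$. One of the phases $\vartheta=0$, $\vartheta=\pi/2$ gives $\int\zeta_0\cos^2(2\pi\xi x^1+\vartheta)\ge1/2$.

Use \eqref{est.dual} with $\zeta=\zeta_0\cos(2\pi\xi x^1+\vartheta)$. The left side is $|\int\zeta\,\partial_1a_\e|\ge\pi t|\xi|$. The right side is at most $C(1+\xi^2)\|U\|_{L^2}$. Hence $\|U\|_{L^2}\ge c\,t\,h(\xi)$.
\end{proof}

\subsection{Sharpness of the exponents}\label{sec.sharp}
Take $t=\frac12e^{-2\pi\rho m}$ or $t=\frac12(1+m)^{-s}$ in Theorem~\ref{thm.lower}(i). The matrix then satisfies (A) or (H), respectively, with $\lambda=1/2$ and with characters independent of $m$ and $\e$.

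Let $\e_1\le1$. Then $h_1\ge\e_1$, which gives the lower bound $c\e_1$. Suppose in addition that $\beta=\e_i/\e_{i+1}=m+\e_i$ for some $i$ and some integer $m\ge1$. Then
\[
\frac1{\e_{i+1}}-\frac m{\e_i}=1\in X_m ,
\]
so $h_m=1$, and we get the lower bound $c\tau$. This is the type of resonance used in \cite[Section 7.2]{NXZ25}. For all such $\e$, the worst-case error is therefore comparable to $\e_1+\tau$. Since $\e_1$ can be taken much smaller than $\tau$, the term $\tau$ in Theorem~\ref{thm.ratio} cannot be replaced by $o(\tau)$.

\begin{remark}\label{rmk.loglog}
Under (A), the same examples give the lower bound $c\cR_*$ at every $\e$, where $\cR_*=\sup_me^{-2\pi\rho m}h_m\le1$. If $\e_n\le1$, then
\[
\cR_*\le\cR(\e)\le C\cR_*\log\log(10/\cR_*).
\]
Indeed, the terms with $m>m_0:=\lceil(2\pi\rho)^{-1}\log(1/\cR_*)\rceil$ sum to at most $C\cR_*$. Each $h_m$ is attained in $(0,1/\e_n]$. So, by Lemma~\ref{lem.count}, the $h_m$ with $m\le m_0$ lie in at most $C\log(e+m_0)$ dyadic intervals. The terms belonging to one interval are dominated by a geometric series with sum at most $C\cR_*$.
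\end{remark}

\subsection{Many resonant modes}

\begin{proof}[Proof of Theorem~\ref{thm.lower}{\rm(ii)}]
After a translation and a reflection, which only affect the phases and signs below, $\Omega$ contains a cylinder $(0,2\ell)\times D$ with $\{0\}\times D\subset\partial\Omega$. Write $x=(x^1,\hat x)$, with the obvious convention if $d=1$. Choose $\xi_j=\sum_ik^{(j)}_i/\e_i\in X_{2^j}$ with $h(\xi_j)=h_{2^j}$, and let $a=1/b$, where
\[
b=1+\frac{1-2^{-s}}2\sum_{j\ge0}2^{-js}\cos\Big(2\pi\sum_ik_i^{(j)}y_i^1+\vartheta_j\Big).
\]
Then $1/2\le b\le3/2$. The derivatives of order $l$ in $y'$ of the $j$-th term are $O(2^{j(l-s)})$. Since $s$ is not an integer, $b$ and $a$ are bounded in $C^s$ with respect to $y'$, for any choice of phases.

Let $Y\in H^1(0,2\ell)$ satisfy $Y(2\ell)=0$ and $\int_0^{2\ell}b_\e Y=0$. Fix $\zeta_0\in C_c^\infty(D)$ with $\int\zeta_0=1$. Put $\Psi(x^1)=\int_0^{x^1}b_\e Y$, and let $\zeta=\Psi(x^1)\zeta_0(\hat x)$ in the cylinder and $\zeta=0$ elsewhere. Then $\zeta\in H^1_0(\Omega)$, and in $\Omega$ we have
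\[
\nabla\cdot(a_\e\nabla\zeta)=Y'\zeta_0+a_\e\Psi\,\Delta_{\hat x}\zeta_0 .
\]
So \eqref{est.dual} gives $|\int Y|\le C\|Y\|_{H^1}\|U\|_{L^2}$.

Let $\psi(t)=(\ell-t)\mathbf 1_{(0,\ell)}(t)$ and $Y_0=(\psi*\psi)'$. The function $Y_0$ is supported in $[0,2\ell]$, is Lipschitz on $(0,\infty)$, and has mean zero. Take $Y=Y_0-c_0(2\ell-t)$ on $(0,2\ell)$, with $c_0=\int b_\e Y_0\big/\int_0^{2\ell}b_\e(t)(2\ell-t)\,dt$. Then $\|Y\|_{H^1}\le C$, and we obtain
\[
\|U\|_{L^2}\ge c\Big|\int b_\e Y_0\Big| .
\]
Now $2\pi i\xi\,\widehat\psi(\xi)=\ell-\widehat{\mathbf 1_{(0,\ell)}}(\xi)$ does not vanish for $\xi\ne0$ and tends to $\ell$ at infinity, while $\widehat\psi(0)>0$. Hence $|\widehat\psi(\xi)|\ge c/(1+|\xi|)$, and $|\widehat{Y_0}(\xi)|=2\pi|\xi||\widehat\psi(\xi)|^2\ge c\,h(\xi)$. Choose the phases so that $\int Y_0(t)\cos(2\pi\xi_jt+\vartheta_j)\,dt=|\widehat{Y_0}(\xi_j)|$ for every $j$. Then $\int b_\e Y_0\ge c\sum_j2^{-js}h_{2^j}$, as required.
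\end{proof}

\end{document}
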